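\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\HAo}{\mathsf{HA}^\omega}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\JN}{\J\N}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\ke}{\mathrm{ke}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\R}[1]{\mathrel{\mathrm{R}_{#1}}}

\title{A short proof of the fundamental theorem for the\\ Gentzen-style translation of G\"odel's System T}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a shorter proof of the fundamental theorem of logical relation for Xu's Gentzen-style monadic translation of G\"odel's System~$\T$. The translation and the hypotheses are unchanged. By applying a closed term and its translation to their arguments before comparing them, we dispense with three parts of the known proofs: the generalization to open terms in related contexts, the case of abstraction, and the lemma lifting the hypothesis on the bind operator to all finite types. The argument needs no extensionality, can be carried out in $\HAo$, and extends to products. It retains one induction on natural numbers, which we show to be unavoidable.
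\end{abstract}

\section{Introduction}

Generalizing the constructions of bar recursors in~\cite{OS} and of moduli of continuity in~\cite{xu:cont}, Xu~\cite{xu:gentzen} defines a translation $t\mapsto t^\J$ of G\"odel's System~$\T$ into itself. It depends on a type $\JN$ and two operations $\eta$ and $\kappa$, which resemble the unit and bind of a monad. His main theorem~\cite[Theorem~3]{xu:gentzen} says that any logical relation respected by $\eta$ and $\kappa$ relates each closed term to its translation. Majorizability, continuity and the definability of general bar recursors all follow by instantiation.

The original proof and the recent one in~\cite[Lemma~3.4 and Theorem~3.5]{xu:revisited} have the same plan. The statement is first strengthened to open terms in related contexts, to prepare for a structural induction. The case of the recursor then rests on two further arguments. One is an induction on natural numbers. The other is a lemma, proved by induction on types, saying that the extension $\ke_\sigma$ of $\kappa$ to the type $\sigma$ respects the logical relation.

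Our proof needs neither the strengthening nor the lemma. We prove the statement about closed terms directly, by induction on their length, and we apply both sides to related arguments first. The arguments consume the leading abstractions, so abstraction needs no case of its own. In the case of the recursor they also turn $\ke_\sigma$ back into $\kappa$, so the hypothesis of the theorem applies as it stands. We quote no result about logical relations, not even the basic lemma for the pure $\lambda$-calculus~\cite{statman}.

The closest earlier argument is that of Oliva and Steila~\cite[Theorem~3.4]{OS} for their particular translation. They state their structural induction for closures $\lambda\vec x.t$, and they take the recursor at a type of the form $\rho\to\N$ and supply its last argument. Supplying all arguments of the recursor is also familiar from proofs of Howard's majorizability theorem~\cite{howard,kohlenbach}. Thus the devices are not new. Our observation is that they suffice for the general theorem, without altering the translation or coding tuples.

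The known proofs are already short, and the saving is accordingly modest. In particular, $\ke_\sigma$ and the logical relation are still \emph{defined} by recursion on types, and we have to unfold these definitions. For $\ke_\sigma$ this is the computation~\eqref{eq:ke} below, which involves neither the relation nor the hypotheses on it. A proof assistant would check the unfoldings by recursion, and we do not claim that a formalization would be shorter than the existing ones in Agda.

\subsection{G\"odel's System T}
\label{sec:T}

The types of $\T$ are generated from $\N$ by $\to$. Its terms are the simply typed $\lambda$-terms over the constants
\[
0:\N \qquad \suc:\N\to\N \qquad
\rec_\sigma:\sigma\to(\N\to\sigma\to\sigma)\to\N\to\sigma .
\]
We write $f(\vec x)$ or $f(x_1,\dots,x_k)$ for iterated application, where $k$ may be $0$. We abbreviate $\suc\,i$ to $i+1$ and $\lambda x.f(gx)$ to $f\circ g$. The \emph{length} of a term is the number of nodes in its syntax tree. The computation rules are $\beta$-conversion and
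\[
\rec_\sigma(x,f,0)=x \qquad\qquad \rec_\sigma(x,f,i+1)=f(i,\rec_\sigma(x,f,i)).
\]

As in~\cite{xu:gentzen}, we do not fix the system in which terms are reasoned about. We use only the computation rules, replacement of equals by equals in applications and relations, and induction on $\N$. So the text can be read in Heyting arithmetic in finite types $\HAo$, or in the set-theoretic or type-theoretic interpretation of~$\T$.

\section{The translation and its fundamental theorem}
\label{sec:main}

The following two definitions are those of~\cite[Section~2]{xu:gentzen}.

\begin{definition}[nuclei]
A \emph{nucleus} is given by a type $\JN$ of $\T$ and closed terms
\[
\eta:\N\to\JN \qquad\qquad \kappa:(\N\to\JN)\to\JN\to\JN .
\]
No equations are imposed on them.
\end{definition}

\begin{definition}[$\J$-translation]
Fix a nucleus. Types are translated by $\N^\J\eqdef\JN$ and $(\sigma\to\tau)^\J\eqdef\sigma^\J\to\tau^\J$. Each variable $x:\sigma$ is sent to its own fresh variable $x^\J:\sigma^\J$, and the other terms are translated by
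\[
\begin{aligned}
(\lambda x.u)^\J&\eqdef\lambda x^\J.u^\J &\qquad 0^\J&\eqdef\eta 0\\
(uv)^\J&\eqdef u^\J v^\J & \suc^\J&\eqdef\kappa(\eta\circ\suc)\\
&& \rec_\sigma^\J&\eqdef\lambda y\,g.\,\ke_\sigma(\rec_{\sigma^\J}(y,g\circ\eta)),
\end{aligned}
\]
where the terms $\ke_\sigma:(\N\to\sigma^\J)\to\JN\to\sigma^\J$ are
\[
\ke_\N\eqdef\kappa \qquad\qquad
\ke_{\sigma\to\tau}\eqdef\lambda G\,a\,w.\,\ke_\tau(\lambda i.G(i,w),a).
\]
\end{definition}

All that $\ke$ does with a further argument $w$ is to replace $G$ by $G_w\eqdef\lambda i.G(i,w)$. Let $\sigma=\sigma_1\to\dots\to\sigma_m\to\N$, and let $G_{\vec w}$ be the result of making this replacement for $w_1,\dots,w_m$ in turn. Then $\beta$-conversion gives
\begin{equation}
\label{eq:ke}\tag{$*$}
\ke_\sigma(G,a,\vec w)=\kappa(G_{\vec w},a)
\qquad\text{and}\qquad
G_{\vec w}(i)=G(i,\vec w).
\end{equation}

\begin{theorem}[Fundamental Theorem of Logical Relation~\cite{xu:gentzen}]
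\label{thm:LR}
Let $(\JN,\eta,\kappa)$ be a nucleus and ${\R{\N}}\subseteq\N\times\JN$ a relation. Define ${\R{\rho}}\subseteq\rho\times\rho^\J$ at function types by
\[
f\R{\sigma\to\tau}g \ \eqdef\ \forall x\,y\,(x\R{\sigma}y\to fx\R{\tau}gy).
\]
Suppose that
\begin{gather}
\forall i^\N\,(i\R{\N}\eta i), \label{eq:eta}\tag{$\dagger_\eta$}\\
\forall f^{\N\to\N}\,g^{\N\to\JN}\,\bigl(\forall i^\N\,(fi\R{\N}gi)\to f\R{\N\to\N}\kappa g\bigr). \label{eq:kappa}\tag{$\dagger_\kappa$}
\end{gather}
Then $t\R{\rho}t^\J$ for every closed term $t:\rho$ of $\T$.
\end{theorem}

\begin{proof}
By induction on the length of $t$. Write $t=\lambda x_1\dots x_k.b$, where $k\geq0$ and $b$ is not an abstraction. Given $p_1\R{}q_1,\dots,p_k\R{}q_k$, we must show $t(\vec p)\R{}t^\J(\vec q)$.

If $b$ is a variable, this is one of the assumptions $p_j\R{}q_j$. If $b=uv$, then $r\eqdef\lambda\vec x.u$ and $s\eqdef\lambda\vec x.v$ are closed and shorter than $t$. So $r\R{}r^\J$ and $s\R{}s^\J$, whence
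\[
t(\vec p)=r(\vec p,s(\vec p))\ \R{}\ r^\J(\vec q,s^\J(\vec q))=t^\J(\vec q).
\]
Otherwise $b$ is a constant, and the goal is $b\R{}b^\J$. For $0$ this is an instance of~\eqref{eq:eta}. For $\suc$ it is the conclusion of~\eqref{eq:kappa} for $\suc$ and $\eta\circ\suc$, whose premise holds by~\eqref{eq:eta}.

For $\rec_\sigma$, take related arguments all the way down to type $\N$, say $x\R{}y$, $f\R{}g$, $n\R{}a$ and $z_1\R{}w_1,\dots,z_m\R{}w_m$. Put $F\eqdef\rec(x,f)$ and $G\eqdef\rec(y,g\circ\eta)$. Then $Fi\R{}Gi$ for all $i$, by induction: we have $F0=x\R{}y=G0$ and, using~\eqref{eq:eta},
\[
F(i+1)=f(i,Fi)\ \R{}\ g(\eta i,Gi)=G(i+1).
\]
Hence $F(i,\vec z)\R{\N}G(i,\vec w)=G_{\vec w}(i)$ for all $i$. Now~\eqref{eq:kappa} and~\eqref{eq:ke} give
\[
\rec(x,f,n,\vec z)=F(n,\vec z)\ \R{\N}\ \kappa(G_{\vec w},a)=\rec^\J(y,g,a,\vec w). \qedhere
\]
\end{proof}

\begin{remark}
Nothing is lost by considering only closed terms. If $u$ has free variables among $\vec x$, then the theorem for $\lambda\vec x.u$ says that $u\R{}u^\J$ whenever $x_j\R{}x_j^\J$ for all $j$.

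We also obtain the arithmetical version in~\cite[Remark~4]{xu:gentzen}: if $\R{\N}$ is a formula for which $\HAo$ proves~\eqref{eq:eta} and~\eqref{eq:kappa}, then $\HAo$ proves $t\R{}t^\J$ for each closed $t$. The induction on length takes place outside $\HAo$, and for a fixed $\sigma$ the equations~\eqref{eq:ke} are finitely many conversions. The only induction inside $\HAo$ is the one on~$i$. Since $G_{\vec w}$ is never identified with $\lambda i.G(i,\vec w)$, we need neither extensionality nor conversion under~$\lambda$.
\end{remark}

\section{Applications of the theorem}

We have changed neither the statement nor the translation. So the applications in~\cite[Section~3]{xu:gentzen} go through with the same extracted terms, using Section~\ref{sec:prod} where they involve products.

Majorizability shows what~\eqref{eq:ke} amounts to in a familiar case. Following~\cite[Section~3.1]{xu:gentzen}, take $\JN\eqdef\N$, $\eta i\eqdef i$ and $\kappa(g,a)\eqdef\max_{i\leq a}gi$, and let $\R{\N}$ be $\leq$. Condition~\eqref{eq:eta} is reflexivity. If $fi\leq gi$ for all $i$ and $n\leq a$, then $fn\leq gn\leq\kappa(g,a)$, which proves~\eqref{eq:kappa}. Thus $t^\J$ majorizes $t$ for every closed $t$, which is Howard's theorem~\cite{howard}. Here~\eqref{eq:ke} reads
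\[
\ke_\sigma(G,a,\vec w)=\max_{i\leq a}G(i,\vec w),
\]
the usual construction of a majorant for a sequence from majorants of its members.

\section{Generalization and limits of the argument}

We finish by treating products, and by showing that the induction on numbers in our proof cannot be removed.

\subsection{Adding products}
\label{sec:prod}

Extend $\T$ with types $\sigma_1\times\sigma_2$, pairing, and projections satisfying $\pr_j\langle x_1,x_2\rangle=x_j$. As in~\cite[Section~3.3.1]{xu:gentzen}, the new constants are translated to the corresponding constants at the translated types, and
\[
\begin{aligned}
(\sigma_1\times\sigma_2)^\J&\eqdef\sigma_1^\J\times\sigma_2^\J\\
\ke_{\sigma_1\times\sigma_2}&\eqdef\lambda G\,a.\,\langle\ke_{\sigma_1}(\pr_1\circ G,a),\ \ke_{\sigma_2}(\pr_2\circ G,a)\rangle\\
u\R{\sigma_1\times\sigma_2}v&\eqdef(\pr_1u\R{\sigma_1}\pr_1v)\wedge(\pr_2u\R{\sigma_2}\pr_2v).
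\end{aligned}
\]

\begin{proposition}
Theorem~\ref{thm:LR} holds for $\T$ with products.
\end{proposition}

\begin{proof}
Pairing and the projections are related to their translations by the definition of $\R{\sigma_1\times\sigma_2}$. Of the other cases, only that of the recursor depends on the shape of types.

Let a term $u$ of product type accept two formal arguments $\pi_1,\pi_2$, each related only to itself, with $u(\pi_j)\eqdef\pr_ju$. The relation at products then has the same form as at function types. So two terms are related exactly when their values are related on all related lists of arguments leading to type $\N$. Moreover $G_{\pi_j}=\lambda i.G(i,\pi_j)$ is the term $\pr_j\circ G$, so that
\[
\ke_{\sigma_1\times\sigma_2}(G,a,\pi_j)=\ke_{\sigma_j}(G_{\pi_j},a).
\]
Hence~\eqref{eq:ke} holds for these lists too. The argument for the recursor now applies word for word, with $\vec z$ and $\vec w$ ranging over them.
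\end{proof}

\subsection{The induction on numbers is necessary}

Our proof applies induction on $\N$ to a formula containing $\R{\N}$. The computation rules and the two hypotheses cannot replace this step, even together with all true statements that do not mention the relation.

\begin{proposition}
Let $\mathcal M$ be an elementary extension of the full set-theoretic model of $\T$ with products that contains nonstandard numbers. There are a nucleus and an external relation $\R{\N}$ on $\mathcal M$ satisfying~\eqref{eq:eta} and~\eqref{eq:kappa}, and a closed term $t$ for which $t\R{}t^\J$ fails in $\mathcal M$.
\end{proposition}

\begin{proof}
Take $\JN\eqdef\N\times\N$ with
\[
\eta n\eqdef\langle n,0\rangle
\qquad\qquad
\kappa(g,\langle n,c\rangle)\eqdef\langle\pr_1(gn),\ \pr_2(gn)+c+1\rangle,
\]
and let $n\R{\N}\langle n',c\rangle$ mean that $n=n'$ and $c$ is standard. Both conditions hold because the standard numbers contain $0$ and $1$ and are closed under addition.

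Let $t\eqdef\rec_\N(0,\lambda i\,r.\,\suc\,r)$. Since $\suc^\J\langle n,c\rangle=\langle n+1,c+1\rangle$, the equation $t^\J(\eta n)=\langle n,n+1\rangle$ holds for all $n$ in the set-theoretic model, and therefore in $\mathcal M$. For nonstandard $n$ we thus have $n\R{\N}\eta n$, but not $tn\R{\N}t^\J(\eta n)$.
\end{proof}

\end{document}
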